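\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\rr}{\overrightarrow{r_1}}
\newcommand{\TT}{\textnormal{TT}}

\begin{document}
\title{Ramsey numbers of sparse digraphs via nested cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The oriented Ramsey number $\rr(H)$ of an acyclic digraph $H$ is the smallest $N$ for which $H$ appears in all $N$-vertex tournaments. Fox, He, and Wigderson refuted the directed version of the Burr--Erd\H os conjecture by finding, for large $n$, acyclic digraphs with $n$ vertices, maximum degree at most $\Delta$, and $\rr(H)\ge n^{\Omega(\Delta^{2/3}/\log^{5/3}\Delta)}$. We give a self-contained, one-page proof of their theorem, in which $H$ is an explicit tree of transitive tournaments. The proof yields the stronger bound
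\[
\rr(H)\ge n^{\Omega(\Delta/\log\Delta)}
\]
and works for all $n\ge\Delta\ge2$.
\end{abstract}

\section{Introduction}

A graph of bounded degree has Ramsey number at most linear in its order. This was conjectured by Burr and Erd\H os \cite{BuEr} and established by Chv\'atal, R\"odl, Szemer\'edi, and Trotter \cite{ChRoSzTr}.

The corresponding parameter for an acyclic digraph $H$ is its \emph{oriented Ramsey number} $\rr(H)$, the smallest $N$ for which all $N$-vertex tournaments contain $H$. Results of Stearns \cite{Stearns} and of Erd\H os and Moser \cite{ErMo} show that it is $2^{\Theta(n)}$ for the transitive tournament $\TT_n$. It is linear for many sparse digraphs, among them oriented trees \cite{HagTh} and bounded-degree digraphs of bounded graded bandwidth \cite{BMSWlocal}. Buci\'c, Letzter, and Sudakov \cite{BuLeSu} asked whether bounded degree alone is enough for linearity. Fox, He, and Wigderson showed that it is not.

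\begin{thm}[{\cite[Theorem 1.2]{FHW}}]\label{thm:FHW}
Let $\Delta\ge2$, and let $n$ be large enough with respect to $\Delta$. Then some $n$-vertex acyclic digraph $H$ of maximum degree at most $\Delta$ satisfies $\rr(H)\ge n^{\Omega(\Delta^{2/3}/\log^{5/3}\Delta)}$.
\end{thm}

We know of no other proof of this theorem, and of no later improvement of the bound. In this paper we give a much shorter argument, which also raises the exponent and removes the need for $n$ to be large.

\begin{thm}\label{thm:main}
For all integers $n\ge\Delta\ge2$, some $n$-vertex acyclic digraph $H$ of maximum degree at most $\Delta$ satisfies
\[
\rr(H)\ge n^{\Delta/(30\log\Delta)}.
\]
\end{thm}

We keep the host tournament of \cite{FHW}, which was modeled on a construction of Conlon, Fox, Lee, and Sudakov \cite{CoFoLeSu}. It is an iterated blowup of a tournament $R$ containing no $\TT_t$. What changes is the digraph $H$, and with it the reason that $H$ fails to embed.

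Fox, He, and Wigderson show that an embedding must place a long interval of vertices of $H$ in a single part of the blowup. For this they greedily build an \emph{interval mesh}, which has an edge between any two nearby intervals at every scale. They then encode an embedding as a weighted walk in $R$, and bound the length of such walks by an induction over scales with a carefully tuned growth function.

Our proof has none of these steps, because it needs only \emph{two} vertices in a single part. Any copy of $\TT_t$ supplies such a pair $u,v$, and every vertex $y$ with $u\to y\to v$ is then trapped in the same part. We therefore place a new copy of $\TT_t$ between each two consecutive vertices of the first one, and repeat. One of the new copies is trapped, and the argument restarts from that copy, one level deeper in the blowup. Each round uses fresh vertices, so the degrees stay bounded.

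The trapping property is the standard fact that the parts of a blowup are convex sets of the tournament (see e.g.\ \cite{EFHM}). Apart from \cite{FHW}, the closest earlier work is by Brada\v c, Morawski, Sudakov, and Wigderson \cite{BMSWedges}, who also attach new vertices along directed paths of length two. They add one such vertex for each triple of base vertices, and obtain $3$-degenerate digraphs with super-polynomial oriented Ramsey number. Those digraphs have unbounded maximum degree.

Section~\ref{sec:lower} contains the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:concluding} we observe that the same idea gives superlinear examples of maximum degree $5$, and mention two open problems.

\paragraph{Notation and terminology.}
We write $u\to v$ for an edge directed from $u$ to $v$. The degree of a vertex is the sum of its in-degree and out-degree. An \emph{embedding} $H\hookrightarrow T$ is an injection $\phi:V(H)\to V(T)$ such that $u\to v$ implies $\phi(u)\to\phi(v)$. We let $[t]=\{1,\dots,t\}$, and $\log$ denotes the binary logarithm. The length of a word $w$ is $|w|$, and $wi$ is $w$ followed by the letter $i$.

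\section{The lower bound}\label{sec:lower}

We define the digraph in Section~\ref{subsec:cliques}, show that it does not embed in the host tournament in Section~\ref{subsec:blocks}, and choose the parameters in Section~\ref{subsec:finish}. Throughout, $t\ge3$ and $m\ge1$ are integers.

\subsection{Nested cliques}\label{subsec:cliques}

\begin{defn}
The vertices of $H_{t,m}$ are the nonempty words of length at most $m$ over the alphabet $[t]$. For each word $w$ with $0\le|w|\le m-1$, let $K_w=\{w1,\dots,wt\}$. The edges are
\begin{align*}
&wi\to wj &&\text{for } |w|\le m-1 \text{ and } 1\le i<j\le t,\\
&wi\to y\to w(i+1) &&\text{for } |w|\le m-2,\ 1\le i<t, \text{ and } y\in K_{wi}.
\end{align*}
\end{defn}

Thus each $K_w$ spans a copy of $\TT_t$, and $K_{wi}$ sits between the $i$th and $(i+1)$st vertices of $K_w$.

\begin{lem}\label{lem:sparse}
The digraph $H_{t,m}$ is acyclic, has at most $2t^m$ vertices, and has maximum degree at most $3t+1$.
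\end{lem}

\begin{proof}
Every edge points forward in the dictionary order, and there are $t+t^2+\dots+t^m\le2t^m$ vertices. A vertex $wi$ has $t-1$ neighbors of its own length, at most two shorter neighbors, and at most $2t$ longer neighbors, which lie in $K_{wi}$ or $K_{w(i-1)}$.
\end{proof}

\subsection{Blocks in lexicographic powers}\label{subsec:blocks}

Let $R$ be a tournament. Its \emph{lexicographic power} $R^m$ is the tournament on $V(R)^m$ in which $x\to y$ if $x_\ell\to y_\ell$ in $R$, where $\ell$ is the first coordinate in which $x$ and $y$ differ. For $0\le k\le m$, a \emph{$k$-block} is the set of all vertices of $R^m$ with prescribed values in the first $k$ coordinates. The only $0$-block is the whole vertex set, and the $m$-blocks are singletons.

\begin{lem}\label{lem:trap}
If $x\to y\to z$ in $R^m$ and a $k$-block contains $x$ and $z$, then it contains $y$.
\end{lem}

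\begin{proof}
Otherwise $y$ first differs from $x$ and from $z$ in the same coordinate $\ell\le k$. This gives $x_\ell\to y_\ell\to z_\ell=x_\ell$, which is impossible in a tournament.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:descent}
If $R$ contains no $\TT_t$, then there is no embedding $H_{t,m}\hookrightarrow R^m$.
\end{lem}

\begin{proof}
Suppose that $\phi$ is such an embedding. Call a word $w$ with $|w|\le m-1$ \emph{trapped} if $\phi(K_w)$ lies in a single $|w|$-block. The empty word is trapped. Let $w$ be a longest trapped word, and put $k=|w|$.

The vertices $\phi(w1),\dots,\phi(wt)$ agree in their first $k$ coordinates. If their $(k+1)$st coordinates were all distinct, these coordinates would form a $\TT_t$ in $R$. Hence some $(k+1)$-block $B$ contains both $\phi(wi)$ and $\phi(wj)$, where $i<j$. As $\phi$ is injective, $B$ is not a singleton, so $k\le m-2$.

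Either $j=i+1$ or $wi\to w(i+1)\to wj$, so $\phi(w(i+1))\in B$ by Lemma~\ref{lem:trap}.\footnote{The conclusion that two consecutive vertices share a block is essentially \cite[Lemma 2.5]{FHW}.} Every $y\in K_{wi}$ satisfies $wi\to y\to w(i+1)$, so Lemma~\ref{lem:trap} now gives $\phi(K_{wi})\subseteq B$. Thus $wi$ is trapped, contrary to the choice of $w$.
\end{proof}

\subsection{Finishing the proof}\label{subsec:finish}

All that is left is to take $R$ at random, as Erd\H os and Moser \cite{ErMo} did.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Delta\le9$, the claimed bound is at most $n$, and the edgeless digraph on $n$ vertices will do. Otherwise, set
\[
s=\left\lfloor\frac{\Delta-4}{6}\right\rfloor,\qquad t=2s+1,\qquad m=\left\lfloor\frac{\log n}{\log\Delta}\right\rfloor.
\]
Since $s\ge1$ and $m\ge1$, we have $\Delta\le6s+9\le15s$ and $m\ge\log n/(2\log\Delta)$.

By Lemma~\ref{lem:sparse}, $H_{t,m}$ is acyclic, has maximum degree at most $3t+1=6s+4\le\Delta$, and has at most $2t^m\le\Delta^m\le n$ vertices. Add isolated vertices to obtain a digraph $H$ with exactly $n$ vertices.

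A uniformly random tournament on $2^s$ vertices has fewer than $2^{st}$ sequences of $t$ distinct vertices. Each sequence has all its edges pointing forward with probability $2^{-\binom t2}=2^{-st}$. So some tournament $R$ on $2^s$ vertices contains no $\TT_t$. By Lemma~\ref{lem:descent}, $R^m$ contains no copy of $H$, and therefore
\[
\rr(H)>2^{sm}\ge n^{\Delta/(30\log\Delta)}.\qedhere
\]
\end{proof}

If $n>\Delta$, the maximum degree can be made exactly $\Delta$. Add edges one at a time, all pointing forward in a fixed topological order, until some vertex has degree $\Delta$. This cannot decrease $\rr(H)$.

\section{Concluding remarks}\label{sec:concluding}

We did not try to optimize the constant in Theorem~\ref{thm:main}. A more frugal version of the construction shows that linearity fails already for outerplanar digraphs of small degree.

\begin{prop}\label{prop:five}
For every $m\ge1$ there is an outerplanar acyclic digraph $G_m$ with $n=5\cdot2^m-3$ vertices and maximum degree $5$ such that $\rr(G_m)>3^m>(n/5)^{\log3}$.
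\end{prop}

\begin{proof}
Let $G_0$ be a single edge, which we call \emph{active}. To form $G_{k+1}$ from $G_k$, add for each active edge $a\to c$ five new vertices $b,p,p',q,q'$, with the edges
\[
a\to b\to c,\qquad a\to p\to b,\qquad a\to p'\to p,\qquad b\to q\to c,\qquad b\to q'\to q.
\]
The active edges of $G_{k+1}$ are the new edges $p'\to p$ and $q'\to q$. Thus $G_k$ has $2^k$ pairwise disjoint active edges and $5\cdot2^k-3$ vertices.

In the order listed, each new vertex is the middle of a directed path placed alongside an edge of the outer face, in the same direction. This preserves acyclicity and outerplanarity. The tail and head of an active edge have degrees at most $2$ and $3$. They gain $3$ and $2$ neighbors, respectively, in the next round, and none afterwards. Each vertex $b$ has degree $5$, so the maximum degree is $5$.

Let $R$ be the cyclic triangle, and suppose that $R^m$ contains $G_m$. We show by induction on $k\le m$ that some active edge of $G_k$ lies in a $k$-block. This is clear for $k=0$. Suppose that $k<m$ and the active edge $a\to c$ lies in a $k$-block. By Lemma~\ref{lem:trap}, this block contains $b$. As $R$ has no $\TT_3$, two of $a,b,c$ share a $(k+1)$-block $B$, and $b\in B$ by Lemma~\ref{lem:trap}. If $a,b\in B$, the same lemma gives $p\in B$ and then $p'\in B$. If $b,c\in B$, it gives $q\in B$ and then $q'\in B$. This completes the induction. The case $k=m$ is absurd, since $m$-blocks are singletons.
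\end{proof}

As noted in \cite[Section 6]{FHW}, acyclic digraphs of maximum degree $2$ have oriented Ramsey number $n+O(1)$. This leaves two values of $\Delta$ in the question of Buci\'c, Letzter, and Sudakov.

\begin{problem}
For $\Delta\in\{3,4\}$, do all $n$-vertex acyclic digraphs of maximum degree $\Delta$ have oriented Ramsey number $O(n)$?
\end{problem}

Finally, Theorem~\ref{thm:main} is still far from the upper bound $n^{O_\Delta(\log n)}$ proved in \cite{FHW}. Fox, He, and Wigderson conjecture that super-polynomial growth occurs for some fixed $\Delta$ \cite[Conjecture 6.1]{FHW}. Our argument does not decide this.

\end{document}
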